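# The regular languages of majority logic: two, three and four variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which regular languages are definable in first-order logic with order and majority quantifiers, for each number of variables from two upwards. Three variables define exactly the solvable regular languages. This lower bound is unconditional. Four variables define exactly the regular languages in DLOGTIME-uniform TC⁰, although the logic cannot define multiplication. Extending our lower bound by one variable is therefore equivalent to separating uniform TC⁰ from NC¹. For two variables with the extended majority quantifier, we give a decidable characterization.

## 1. Introduction

Bednarczyk and Michaliszyn [BM] showed that adding "most of" to very weak logics on words makes satisfiability undecidable. Their proof uses majority to enforce regular behaviour that the underlying logic cannot express. We ask exactly which regular behaviour majority can express.

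### The logics

A word is a structure whose positions 0, 1, … carry the order < and the letter predicates. We ignore the empty word. Variables may be reused.

- **MAJᵏ** is first-order logic with $k$ variables and the quantifier $\mathsf{Maj}\,z\,\varphi$, meaning that at least half of the positions $z$ satisfy $\varphi$. The first-order logic of [BM] is MAJ². The union over all $k$ is MAJ[<].
- **CNTᵏ** has $k$ variables, the same atoms, Boolean connectives, and counting formulas $\sum_i\lambda_i\,\#z\,\varphi_i\ge\lambda$. The coefficients are integers, and all terms of one counting formula bind the same variable.

CNTᵏ contains MAJᵏ. It is the logic of the *extended* majority quantifier of [BKR1, BKR2].

Throughout, TC⁰ and NC¹ are DLOGTIME-uniform. A finite monoid is *solvable* if every group contained in it is solvable. A regular language is solvable if its syntactic monoid is.

### Previous results

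MAJ[<] defines addition [La], so it equals MAJ[<,+]. It cannot define multiplication and is strictly contained in TC⁰ [LMSV]. With multiplication it captures TC⁰ [BIS]. All regular languages are in NC¹, and the non-solvable ones are NC¹-complete [Ba, BIS].

Whether MAJ[<,+] defines the word problem of a non-solvable group is stated as an open question by Krebs and Sreejith [KS, §6]. The best results we know of are these.

- Behle, Krebs and Reifferscheid proved that non-solvable groups are not definable with **two** variables [BKR1, BKR2].
- Behle and Krebs proved FO+MOD[<] ⊆ MAJ³ [BK]. Since FO+MOD[<] defines exactly the solvable regular languages [STT], all of these are in MAJ³. The converse was known only under the assumption TC⁰ ≠ NC¹.
- For the regular languages in CNT², upper and lower bounds were known [BKR2], but no characterization. Yang et al. [Y+] recently characterized the regular languages in the past-only fragment C-RASP.

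### New results

**Theorem.** Let $L$ be a regular language with syntactic morphism $h:\Sigma^*\to M$.

**(A)** $L$ is definable in MAJ³ iff it is definable in CNT³ iff $M$ is solvable.

**(B)** For every $k\ge4$, $L$ is definable in MAJᵏ iff it is definable in CNTᵏ iff $L\in\mathrm{TC}^0$.

**(C)** $L$ is definable in CNT² iff $h$ is right-balanced and left-balanced, as defined in §4.1. This condition is decidable.

**Corollary.** The following are equivalent.

1. TC⁰ ≠ NC¹.
2. The word problem of $A_5$ is not definable in MAJ[<,+].
3. The word problem of $A_5$ is not definable in MAJ⁴.
4. Every regular language in MAJ[<] is definable in MAJ³.

*Proof.* If 1 holds, every regular language in TC⁰ is solvable, which gives 2–4. If 1 fails, the word problem of $A_5$ is in MAJ⁴ by (B) but not in MAJ³ by (A), so 2–4 fail. ∎

We do not separate TC⁰ from NC¹. The corollary shows that the question in [KS], which looks like an easier step towards that separation, is equivalent to it.

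Part (A) also bounds frequency temporal logics. Over a finite alphabet, LTL with past, all the operators of [BM] and the frequency until of [BDL], nested arbitrarily, translates directly into CNT³. For plain MAJ², part (C) gives only a necessary condition.

**Credit for methods.** The lower bounds develop the idea of restricting inputs until counting becomes geometrically simple [BKR1, BKR2, YCC]. The potentials in §4 are related to the iterated division by ℤ in [Y+]. Part (B) uses the Morse–Hedlund periodicity argument [MH], multiplication by counting a rectangle [BIS, HKL], and the self-reducibility of word problems [AK]. Its main new idea is that every word supplies, through its own repeated factors, enough multiplication to evaluate itself.

## 2. Three variables

By [BK, STT], it suffices to show that $L$ is not in CNT³ when $M$ is not solvable. In that case $M$ contains a nontrivial perfect group $G$. Let $e$ be its identity.

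### 2.1 Families of inputs

**Lemma 1.** There are words $\beta(g)\in G^+$, for $g\in G$, that are rearrangements of one another and such that $\beta(g)$ has product $g$.

*Proof.* Write $g$ as a product of commutators, giving a word $u_g$ made of blocks $aba^{-1}b^{-1}$. Rearrange each block to $aa^{-1}bb^{-1}$, giving a word $u'_g$ of product $e$. Concatenate all the words $u'_{g'}$ in a fixed order. Obtain $\beta(g)$ by replacing $u'_g$ with $u_g$. ∎

Replace each letter of $\beta(g)$ by a chosen $h$-preimage. This gives words $\sigma(g)\in\Sigma^+$ of equal length with $h(\sigma(g))=g$. Fix $g_0\ne e$ in $G$, and words $p,p'$ such that exactly one of $p\sigma(e)p'$ and $p\sigma(g_0)p'$ is in $L$.

The *initial family* consists, for each index $\nu=1,2,\dots$, of the words
$$w=p\,\sigma(\gamma)\,p',\qquad \gamma\in G^N,\quad N=\nu .$$
We call $\gamma$ the *free word*. We put $\gamma(i)=e$ for integers $i\notin[0,N)$.

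An object is *fixed* if it depends on neither $\nu$ nor $\gamma$. An *offset* is a real number that may depend on $\nu$ but not on $\gamma$. We modify the family finitely many times by two operations.

- *Thinning* passes to an infinite subset of the indices. It makes fixed any quantity that depends only on $\nu$ and has finitely many possible values. We do this without further mention.
- *Refining* substitutes $\gamma=e^s\,\theta(\gamma')\,e^{s'}$. Here $s,s'$ are integer offsets, and $\theta$ is a fixed morphism such that all $\theta(g)$ have the same length $E$ and $\theta(g)$ has product $g$. The new free word $\gamma'$ must have length $N'\to\infty$.

In every resulting family, free words of product $e$ and free words of product $g_0$ give opposite answers to "$w\in L$".

The following notions concern integer arguments and may depend on $\nu$ and $\gamma$.

- A *rounded map* is $x\mapsto\lfloor\alpha x+c\rfloor$, where $\alpha$ is a fixed rational, possibly zero, and $c$ is an offset. Since $\alpha$ is rational, $\lceil\alpha x+c\rceil$ is also a rounded map.
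- A *local predicate* of $x$ is a fixed Boolean combination of fixed congruences on $x$, *tests* $x\ge c$ with $c$ an offset, and *probes* $\gamma(f(x))=g$ with $f$ a rounded map.
- A *simple relation* of $(x,y)$ is a fixed Boolean combination of local predicates of $x$, local predicates of $y$, and inequalities $\alpha x+\alpha'y\ge c$. Here $\alpha,\alpha'$ are fixed rationals and $c$ is an offset.
- A function of one variable is *tame* if it is given by a fixed finite case distinction on local predicates, and in each case is affine, with fixed rational slope and an offset as constant term. For two variables, the cases are simple relations.

Rounded maps are tame. Tame functions are closed under fixed linear combinations and under these case distinctions. An inequality between tame functions is local or simple, according to the number of variables.

**Lemma 2.** Local predicates and unary tame functions are closed under substituting a rounded map for the argument. Locality, simplicity and tameness are preserved by refining.

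*Proof.* Split the integers into residue classes modulo a suitable fixed number. On each class, the substituted map equals $\alpha x+c'$ for an offset $c'$, and it is constant modulo each modulus in use. So on each class congruences become constants, probes become probes, and tests become tests, negated tests or constants. Affine expressions remain affine.

After refining, $\gamma(i)$ is determined by the tests $i\ge s$ and $i\ge s+EN'$, the residue of $i-s$ modulo $E$, and $\gamma'(\lfloor(i-s)/E\rfloor)$. Thus "$\gamma(i)=g$" is local with respect to $\gamma'$. By the first assertion, all old probes are local. ∎

### 2.2 Making prefix counts tame

The obstacle to counting is correlation between different probes. The next lemma removes it.

**Lemma 3.** Consider finitely many maps $f_j(t)=a_jt+d_j$, with fixed integers $a_j$ and integer offsets $d_j$. After thinning, there are a fixed $Q\ge1$ divisible by all nonzero $a_j$, and integer offsets $s$ and $H\to\infty$ with $[s,s+HQ)\subseteq[0,N)$, such that
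$$X=\{s,s+Q,\dots,s+(H-1)Q\}$$
has the following properties.

1. No constant map $f_j$ takes its value in $X$.
2. If $f_i\ne f_j$, no integer $t$ has both $f_i(t)\in X$ and $f_j(t)\in X$.

*Proof.* Thin so that each $|d_i-d_j|$ is fixed or tends to infinity. Choose $Q$ divisible by the nonzero slopes and larger than all the fixed differences. Let $H\to\infty$ so slowly that $W=HQ$ is $o(N)$ and is smaller than every difference that tends to infinity.

Call a real number *critical* if it is the value of a constant $f_j$, or if it equals $f_i(t_0)=f_j(t_0)$ for some real $t_0$ and $a_i\ne a_j$. There are boundedly many critical numbers. Put $A=\max_j|a_j|$. For large $\nu$, choose $[s,s+W)\subseteq[0,N)$ at distance greater than $AW$ from all of them. This gives 1.

Suppose that $f_i\ne f_j$ and $f_i(t),f_j(t)\in X$. If $a_i=a_j$, then $d_i-d_j$ is a nonzero multiple of $Q$ of absolute value less than $W$, which our choices exclude. Otherwise the maps meet at some $t_0$, and
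$$|t-t_0|\le|f_i(t)-f_j(t)|<W.$$
Then $f_i(t)$ is within $AW$ of the critical number $f_i(t_0)$, a contradiction. ∎

**Lemma 4.** If $P$ is local, then after refining, the function $S_P(x)=|\{z:0\le z<x,\ P(z)\}|$ is tame.

*Proof.* Let $m$ be a common multiple of the moduli and slope denominators in $P$. Write $z=mt+r$ with $0\le r<m$. For each $r$, every probe becomes $\gamma(at+d)=g$, with a fixed integer $a$ and an integer offset $d$.

Use square brackets for indicators. Replace $[\gamma(i)=e]$ by $1-\sum_{g\ne e}[\gamma(i)=g]$ and expand $[t\ge0][P(mt+r)]$. The result is a fixed integer combination of terms $[t\ge c]\,\mu(t)$, where $c$ is an integer offset and
$$\mu(t)=\prod_j[\gamma(f_j(t))=g_j],\qquad g_j\ne e .$$

It suffices to find, for each $\mu$, a tame $U$ with $U(t+1)-U(t)=\mu(t)$. Indeed, put $y=\lceil(x-r)/m\rceil$. The term contributes $U(y)-U(c)$ to $S_P(x)$ if $y\ge c$, and zero otherwise. This is tame by Lemma 2.

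Apply Lemma 3 to all the maps that occur. Let $\theta(g)$ be $\beta(g)$ with $e^{Q-1}$ inserted after every letter. Refine using this $\theta$, the offset $s$ from Lemma 3, and $N'=\lfloor H/|\beta(e)|\rfloor$. Every letter of $\gamma$ other than $e$ now lies in $X$. Hence every $\mu$ is identically $1$, identically $0$, or a single indicator $[\gamma(at+d)=g]$ with $a\ne0$ and $g\ne e$.

Only the last case needs an argument. We may assume $d\equiv s\pmod{|a|}$, since otherwise $\mu=0$. Then every occurrence of $g$ in $\gamma$ is at a position congruent to $d$ modulo $|a|$.

Let $V(i)$ count the occurrences of $g$ in $\gamma$ before position $i$. By Lemma 1, all blocks $\theta(g')$ contain the same number $\kappa$ of letters $g$. For $0\le j<N'$ and $0\le u<E$,
$$V(s+Ej+u)=\kappa j+\bigl(\text{number of } g\text{'s among the first } u \text{ letters of }\theta(\gamma'(j))\bigr).$$
To the left of this range $V=0$, and to the right $V=\kappa N'$. So $V$ is tame. Take $U(t)=V(at+d)$ if $a>0$, and $U(t)=-V(at+d+1)$ if $a<0$. ∎

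### 2.3 Eliminating quantifiers

**Lemma 5.** Start with any family obtained from the initial one. After finitely many further refinements, a given CNT³ formula with at most two free variables agrees with a simple relation on the positions of $w$.

*Proof.* We use induction on formulas. By Lemma 2, later refinements preserve earlier conclusions. Letter predicates are local in the initial family and hence remain local. Order, equality and Boolean connectives are immediate.

Consider a term $\#z\,\chi(x,y,z)$. The formula $\chi$ is a Boolean combination of atoms and counting formulas. Since there are only three variables, each of these has at most two free variables. By induction, we may therefore take $\chi$ to be a Boolean combination of:

- simple relations of $(x,y)$;
- local predicates of $z$;
- inequalities $z<f(x)$ and $z<f(y)$, with $f$ a rounded map.

Call these values $f(x)$ and $f(y)$, together with $0$ and $|w|$, the *cut points*. They are tame. Partition the pairs $(x,y)$ by the relative order of the cut points and the truth values of the relations of the first kind. This is a fixed finite partition into simple relations.

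On each part, and on each interval $[u,u')$ between consecutive cut points in $[0,|w|]$, the formula $\chi$ reduces to a local predicate $P(z)$. This interval contributes $S_P(u')-S_P(u)$ to the count. Only finitely many predicates $P$ occur, and we apply Lemma 4 to each in turn. By Lemma 2, $\#z\,\chi$ is then tame. A linear inequality between finitely many such terms is simple. ∎

*Proof of (A).* Suppose a CNT³ sentence defines $L$. By Lemma 5, on some family its truth value is $R(0,0)$ for a simple relation $R$. For each $\nu$, this value depends on a bounded number of positions of the free word. For large $\nu$, some position is not among them. Changing that position of $e^N$ to $g_0$ changes membership in $L$ but leaves $R(0,0)$ unchanged, a contradiction. ∎

## 3. Four variables

Every CNTᵏ language is in TC⁰, so it suffices to put each regular $L\in\mathrm{TC}^0$ into MAJ⁴.

Each $h^{-1}(s)$ is a Boolean combination of quotients of $L$. The class TC⁰ is closed under Boolean operations, quotients by words and inverse morphisms. Hence, for each $s\in M$, the set of words in $M^*$ with product $s$ is in TC⁰. By [BIS], these sets are defined by first-order sentences with majority quantifiers and the predicates $<,+,\times$. Fix such sentences, and from now on let $k\ge1$ bound their number of variables.

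### 3.1 Working with four variables

Let CMP⁴ be four-variable first-order logic with comparisons $\#z\,\varphi\ge\#z\,\psi$. Two rules hold in both CMP⁴ and MAJ⁴.

- A defined relation of arity at most three can be used as a new atom, by permuting variable names. A repeated argument is handled using the spare variable.
- Defined constants and unary partial functions can be substituted into such atoms, since $R(x,y,f(z))$ is $\exists u\,(u=f(z)\wedge R(x,y,u))$. An atom with an undefined argument is false.

Every formula is a Boolean combination of formulas with at most three free variables. So unary functions can be substituted into every formula.

**Lemma 6.** If all the languages $h^{-1}(s)$ are in CMP⁴, then they are in MAJ⁴.

*Proof.* Let the input have length $n\ge2$. The formulas $\mathsf{Maj}\,z\,(z>x)$ and $\mathsf{Maj}\,z\,(z<x)$ define its left and right halves, each of size $\lfloor n/2\rfloor$. There may also be a middle position. For $x$ in the left half and $y$ in the right half,
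$$\mathsf{Maj}\,z\,\bigl(z\le x\vee(\neg\mathrm{left}(z)\wedge z<y)\bigr)$$
holds iff $x+y\ge n-1$. Taking the least such $y$ defines the reflection $z\mapsto\bar z=n-1-z$ between the halves.

A comparison $\#z\,\varphi\ge\#z\,\psi$ within the left half is equivalent to
$$\mathsf{Maj}\,z\,\bigl((\mathrm{left}(z)\wedge\varphi(z))\vee\mathrm{middle}(z)\vee(\mathrm{right}(z)\wedge\neg\psi(\bar z))\bigr),$$
because this formula counts $\#\varphi-\#\psi+\lceil n/2\rceil$ positions. The right half is symmetric. Thus MAJ⁴ can evaluate $h$ on both halves and combine the results with the middle letter. Inputs of length one are handled directly. ∎

In the rest of this section, *definable* means definable in CMP⁴, uniformly in the input. Let the input positions be $0,\dots,n$. We compute the product of the first $n$ letters and multiply by the last letter at the end. We may assume $n\ge2$.

If $R(x,y,z)$ is definable, so are the partial functions of $(x,y)$ giving the least $z$, the greatest $z$, and the number of $z$ satisfying $R$. For the last, compare $\#z\,R$ with $\#z\,(z<u)$. Counting an interval defines subtraction and hence addition. Multiplication and integer division by a fixed integer are therefore definable unary functions.

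A *definable word* is a word $w=w_0\cdots w_{N-1}\in M^+$ for which $N\le n$ is a definable constant and each predicate "$w_x=s$" is definable. A nonempty definable set of its positions spells another definable word: index each selected position by its number of selected predecessors.

Let $\mathrm{Eq}(x,y,\ell)$ say that the factors of $w$ of length $\ell$ at $x$ and $y$ exist and are equal. For $x\le y\le N$, it is defined by
$$\begin{aligned}
R_1(z,d)&:=\exists u\,(u=z+d\wedge u<N\wedge w_z=w_u),\\
R_2(x,u,d)&:=\forall z\,(x\le z<u\to R_1(z,d)),\\
R_3(x,\ell,d)&:=\exists u\,(u=x+\ell\wedge R_2(x,u,d)),\\
\mathrm{Eq}(x,y,\ell)&:=\exists d\,(y=x+d\wedge R_3(x,\ell,d)).
\end{aligned}$$
Each line uses at most four variables. Extend Eq by symmetry.

### 3.2 The tree of frequent factors

Let $w$ be a definable word of length $N$, and let $1\le T\le N$. A word is *$T$-heavy* if it has at least $T$ occurrences in $w$. The empty word occurs at $0,\dots,N$. The heavy words form a finite tree under the prefix order. Let $r(T)\ge1$ be its number of leaves.

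Distinct leaves have disjoint sets of starting positions. Hence
$$T\,r(T)\le N. \tag{1}$$
This also holds when the empty word is the only leaf.

The function $r$ is definable:
$$\begin{aligned}
\mathrm{Heavy}(x,\ell,T)&:=\#y\,\mathrm{Eq}(x,y,\ell)\ge\#y\,(y<T),\\
\mathrm{Leaf}(x,\ell,T)&:=\mathrm{Heavy}(x,\ell,T)\wedge\forall y\,(\mathrm{Eq}(x,y,\ell)\to\neg\mathrm{Heavy}(y,\ell+1,T)),\\
\mathrm{First}(x,T)&:=\exists\ell\,(\mathrm{Leaf}(x,\ell,T)\wedge\forall y\,(y<x\to\neg\mathrm{Eq}(x,y,\ell))),\\
r(T)&:=\#x\,\mathrm{First}(x,T).
\end{aligned}$$

Many leaves will give multiplication. Few leaves give the following factorization.

**Lemma 7.** There is an integer $C\ge1$, depending only on $M$, with the following property. Let $w$ be a definable word of length $N$, let $T\in[1,N]$ be a definable constant, and put $K=r(T)$. One can define a nonempty set of *kept* positions and a nondecreasing map $\mathrm{blk}:[0,N)\to[0,T)$ such that:

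1. the kept letters have the same product as $w$;
2. each fibre of blk contains at most $CK^3$ kept positions.

*Proof.* The tree has at most $K$ nodes on each level and at most $K-1$ branching nodes. Let $\ell\le K-1$ be least such that no heavy word of length $\ell$ has two heavy one-letter extensions. This constant is definable from Heavy and Eq.

Call $x<N$ *good* if a heavy factor of length $\ell+1$ starts at $x$, and denote that factor by $v(x)$. Call the other positions *bad*. We keep all bad positions.

*Shortening the good intervals.* Let $I$ be a maximal interval of good positions. Within $I$, the word $v(x)$ determines the first $\ell$ letters of $v(x+1)$. By the choice of $\ell$, it determines $v(x+1)$. So the sequence $(v(x))_{x\in I}$ is periodic from the first occurrence of a repeated value onwards.

Let $j(x)$ count the earlier $y\in I$ with $v(y)=v(x)$, and let $J$ be the maximum of $j$ on $I$. Both are definable unary functions of $x$. If $J>0$, the letters on $I$ spell $u_0u^Ju'$, where $u'$ is a nonempty prefix of $u$. The function $j$ is $0$ on $u_0$, takes the values $0,\dots,J-1$ on the successive copies of $u$, and is $J$ on $u'$.

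Fix $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in M$. Delete the positions of $I$ with
$$\omega\le j(x)<\omega\lfloor J/\omega\rfloor,$$
and keep the others. Any deletion removes a multiple of $\omega$ copies of $u$ following $\omega$ retained copies. Thus the product is unchanged. At most $2\omega$ values of $j$ remain, including $0$, and each is taken at most $K$ times. So at most $2\omega K$ positions of $I$ are kept.

*Forming the blocks.* For bad $x$, let $d(x)\le\ell$ be the length of the longest heavy factor starting at $x$. Call bad positions $x,y$ equivalent if $x=y$, or if $d(x)=d(y)$ and $\mathrm{Eq}(x,y,d(x)+1)$.

A class is either a singleton with $x+d(x)=N$, or the set of occurrences of a non-heavy word $va$, where $v$ is heavy, $|v|\le\ell$ and $a\in M$. So each class has at most $T$ elements, and there are at most $D=(|M|+1)K^2$ classes.

Let $\rho(x)<T$ count the earlier positions equivalent to $x$. For $0\le i\le T$, put
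$$c_i=|\{x\text{ bad}:\rho(x)<i\}|.$$
This is a definable function of $i$. We have $c_0=0$, and $c_T$ is the number of bad positions. Also $0\le c_{i+1}-c_i\le D$, since each class has at most one element of rank $i$.

Let $B(x)$ count the bad positions before $x$. Define $\mathrm{blk}(x)$ as the least $i<T$ with $B(x)\le c_{i+1}$. This map is nondecreasing, and $B$ takes at most $D+1$ values on each fibre. The positions sharing one value of $B$ consist of at most one maximal good interval followed by at most one bad position. A fibre therefore has at most $(D+1)(2\omega K+1)$ kept positions. Take $C=(|M|+2)(2\omega+1)$. ∎

### 3.3 The input supplies its own arithmetic

Let $w$ now be the image in $M^n$ of the first $n$ input letters. Since $r(1)\ge1$ and $r(n)=1<n$, the least $T$ with $r(T)<T$ has the form $q+1$ with $1\le q<n$. The constant $q$ is definable, and
$$r(q)\ge q,\qquad r(q+1)\le q. \tag{2}$$

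**Lemma 8.** Multiplication of numbers at most $q$ is definable. There is also a definable word of length at most $2Cq^4$ with the same product as $w$.

*Proof.* For the second assertion, apply Lemma 7 with $T=q+1$. By (2), at most $(q+1)Cq^3$ positions are kept.

For the first, order the leaves of the $q$-heavy tree by their first occurrences. If a leaf occurs at $x$, let $\mathrm{row}(x)$ be the rank of that leaf, starting from zero. Let $\mathrm{col}(x)$ count its occurrences before $x$. These unary functions are definable from Leaf, First and Eq.

By (2), each pair in $[0,q)^2$ equals $(\mathrm{row}(x),\mathrm{col}(x))$ for exactly one $x$. So for $a,b\le q$,
$$ab=\#x\,(\mathrm{row}(x)<a\wedge\mathrm{col}(x)<b).$$
This value is a position, because $q^2\le n$ by (1). ∎

**Lemma 9.** Let $b\ge2$ be a definable constant with $b^k\le q$. Let $A(j,i)\in M$ be a definable table, where $j$ ranges over positions and $i<b$. Then the map $j\mapsto A(j,0)\cdots A(j,b-1)$ is definable.

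*Proof.* Encode an assignment of $k$ variables in $[0,b)$ by a number $t<b^k$ in base $b$. By Lemma 8, quotient and remainder on division by $b$ are definable on this range. So are the $k$ unary digit functions.

For each subformula $\psi$ of the sentences fixed at the start of §3, we define a binary relation $\psi^*(j,t)$. It says that $\psi$ holds in row $j$ under the assignment $t$. For atoms, substitute digit functions into $A$, $=$, $<$, $+$ and $\times$. Boolean connectives are unchanged.

A quantifier on the $i$-th variable becomes a quantifier over those $t'<b^k$ that agree with $t$ outside digit $i$. For majority, compare the number of such $t'$ satisfying the translated subformula with the number falsifying it. These steps use only $j,t,t'$ and relations already defined. ∎

*Proof of (B).* Let $\kappa\ge0$ be the largest integer with $(C\kappa^3)^k\le q$. It is definable by Lemma 8. We split into two definable cases.

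If $\kappa<2$, then $q<(8C)^k$. The word from Lemma 8 then has bounded length, and a finite case distinction gives its product.

Suppose $\kappa\ge2$, and put $b=C\kappa^3$. Since $q<(8C\kappa^3)^k$, we have $2Cq^4\le\kappa^c$ for an integer $c$ independent of the input.

We show how to replace any definable word of length $N$ by a definable word of length at most $\lceil N/\kappa\rceil$ with the same product. The constants $q,\kappa,b$ continue to come from the original input, while $r$ refers to the current word.

Let $T$ be least with $r(T)\le\kappa$. By (1), $T\le\lceil N/\kappa\rceil$. Lemma 7 gives $T$ consecutive blocks, each with at most $b$ kept letters. Let $A(j,i)$ be the kept letter of rank $i$ in block $j$, or the identity if there is none. This table is definable by counting kept predecessors within a block. By Lemma 9, its row products form a definable word of length $T$, and this word has the required product.

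Start with the word from Lemma 8 and apply this construction $c$ times. The result is a single definable letter, the product of $w$. Thus every $h^{-1}(s)$ is in CMP⁴. By Lemma 6, $L$ is in MAJ⁴. ∎

## 4. Two variables

### 4.1 The condition

The right Cayley graph of $h$ has vertex set $M$ and edges $p\xrightarrow{a}p\,h(a)$. Its strongly connected components are the $\mathcal R$-classes. Let $\Gamma$ be one component, with its internal edges. A *loop at* $p\in\Gamma$ is a word $u$ with $p\,h(u)=p$.

Define equivalences $\sim_i$ on the vertices of $\Gamma$ as follows. The relation $\sim_0$ has one class. A function $F:\Gamma\to\mathbb Z$ is an *$i$-potential* if its increment along an edge depends only on the letter and the $\sim_i$-class of the source. Put $p\sim_{i+1}p'$ if $p\sim_i p'$ and all $i$-potentials agree on $p$ and $p'$. The sequence stabilizes within $|M|$ steps at a relation $\sim$, which is computable by linear algebra.

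By induction on $i$, two edges with the same letter and $\sim_i$-equivalent sources have $\sim_i$-equivalent targets. So $\Delta=\Gamma/{\sim}$ is a deterministic, strongly connected labelled graph. Let $E$ be its edge set. For a walk $v$ in $\Delta$, let $\Pi(v)\in\mathbb Z^E$ count its edge traversals. Let $\Lambda\subseteq\mathbb Z^E$ be the group generated by these vectors for the projections of closed walks of $\Gamma$.

**Definition.** The morphism $h$ is *right-balanced* if the following holds for every component $\Gamma$ and every $p\in\Gamma$. Whenever a word $v$ labels a closed walk at $[p]$ in $\Delta$ with $\Pi(v)\in\Lambda$, there is $t\in M$ such that
$$pt=p=p\,h(v)\,t .$$
It is *left-balanced* if the syntactic morphism of the reversed language is right-balanced.

We use two facts.

**(F1)** *Let $c$ be a loop at $p$ that uses every edge of $\Gamma$. For each $\lambda\in\Lambda$ and all large $N$, some loop $u$ at $p$ has $\Pi(u)=\lambda+N\Pi(c)$.*

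Indeed, $\lambda$ is the projection of an integer circulation on $\Gamma$. Adding $N$ copies of $c$ makes this circulation positive on every edge. Take an Euler tour.

**(F2)** *If a weighting $f:E\to\mathbb Z$, extended linearly, vanishes on $\Lambda$, then it is the increment of a function on the vertices of $\Delta$.*

Indeed, its pullback sums to zero on every closed walk of $\Gamma$, so it is the increment of a function on $\Gamma$. That function is a potential for the stable relation $\sim$, and is therefore constant on its classes.

By (F2), every functional vanishing on $\Lambda$ vanishes on the lattice $Z$ of integer circulations of $\Delta$. So $\Lambda$ has finite index in $Z$. Compute an integer $m\ge2$ with $mZ\subseteq\Lambda$ for all components. Whether a circulation lies in $\Lambda$ then depends only on its residue modulo $m$.

The words $v$ in the definition therefore form an effectively regular language: track the vertex of $\Delta$ and the vector $\Pi$ modulo $m$. Its image in $M$ is computable, so balancedness is decidable.

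### 4.2 Necessity

Suppose $L$ is in CNT². Consider a formula with at most one free variable $x$. In each counting term, split into the cases $y<x$, $y=x$ and $y>x$, and split on the truth values of subformulas at $x$. This shows that such formulas are generated from letter predicates by Boolean operations and *threshold tests*
$$\sum_{y<x}A(y)+\sum_{y>x}B(y)\ge\lambda. \tag{3}$$
Here $A(y)$ and $B(y)$ are integer functions of the truth values at $y$ of finitely many earlier formulas.

CNT² is closed under reversal. It is also closed under quotients by a letter: inductively, truth at the removed end position is expressed by a sentence, and its contribution to (3) is handled by cases. So every $h^{-1}(s)$ is definable, and it suffices to prove that $h$ is right-balanced.

Fix $p\in\Gamma$. If $\Gamma$ has no edges, the condition is trivial. Otherwise fix $c$ as in (F1). An *$N$-filling* is a word $z$ labelling a closed walk at $[p]$ in $\Delta$ with $\Pi(z)=N\Pi(c)$. All $N$-fillings have the same length.

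Let $\Phi$ be a finite set of formulas with at most one free variable. An *$N$-frame for $\Phi$* is a pair $(u,u')$ of loops at $p$ such that, as $z$ ranges over $N$-fillings, each formula in $\Phi$ behaves as follows in $uzu'$:

- at each position outside $z$, its truth is independent of $z$;
- inside $z$, its truth depends only on the edge of $\Delta$ being traversed.

**Lemma 10.** Every finite $\Phi$ has an $N$-frame for every $N\ge1$.

*Proof.* Add formulas one at a time in order of construction. Letter predicates and Boolean combinations are immediate. Suppose $\Phi$ has frames of all sizes, and add a test (3) built from $\Phi$.

Let $H\ge1$ bound $|A|$ and $|B|$. Given $N$, choose an integer $K>6HN|c|$. For each integer weighting $f:E\to[-2H,2H]$ that does not vanish on $\Lambda$, use (F1) to choose a loop $d_f$ at $p$ with $f(\Pi(d_f))\ne0$.

Choose $N'$ so large that, for each of the finitely many words $d\in\{\varepsilon\}\cup\{d_f^K\}_f$, there is a loop $d'$ at $p$ with
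$$\Pi(d)+\Pi(d')=(N'-N)\Pi(c).$$
This is possible by (F1). Take an $N'$-frame $(u,u')$ for $\Phi$. Each pair $(ud,d'u')$ is then an $N$-frame for $\Phi$. We choose $d$ to handle the new test.

Inside an $N'$-filling, $A$ and $B$ are functions of the edge. Put $f=A-B$. At positions outside the filling, the left side of (3) is independent of the filling. At an inside position reached after a prefix $z_0$ of the filling and traversing an edge $a$, it equals
$$c_0+f(\Pi(z_0))-B(a), \tag{4}$$
where $c_0$ is a constant. For fillings of the form $dzd'$, the values at positions in $d$ and $d'$ are therefore independent of the $N$-filling $z$.

If $f$ vanishes on $\Lambda$, then by (F2) the value (4) depends only on $a$. Take $d=\varepsilon$.

Otherwise, one of $d=\varepsilon$ and $d=d_f^K$ satisfies $|c_0+f(\Pi(d))-\lambda|\ge K/2$. Inside $z$, the value (4) differs from $c_0+f(\Pi(d))$ by at most $3HN|c|<K/2$. So the test has one truth value throughout all $N$-fillings. ∎

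Now let $v$ be as in the definition of right-balancedness. By (F1), there are $N\ge1$ and a loop $d$ at $p$ such that $vd$ is an $N$-filling. The word $c^N$ is another. Take an $N$-frame $(u,u')$ for the sentences defining the languages $h^{-1}(s)$. Then $h(uc^Nu')=h(uvdu')$. Multiplying on the left by $p$ gives $p=p\,h(v)\,t$, where $t=h(du')$ satisfies $pt=p$. This proves necessity.

### 4.3 Sufficiency

Assume that $h$ is balanced on both sides. Recall that $s,s'$ are $\mathcal L$-equivalent if $Ms=Ms'$.

**Lemma 11.** Let $p\in\Gamma$.

1. Every word labelling a walk from $[p]$ in $\Delta$ labels a walk from $p$ in $\Gamma$.
2. Suppose $u,u'$ label walks from $p$ in $\Gamma$ with the same endpoint in $\Delta$, and $\Pi(u)\equiv\Pi(u')\pmod m$. If $s=p\,h(u)$ and $s'=p\,h(u')$ are $\mathcal L$-equivalent, then $s=s'$.

*Proof.* For 1, extend the walk to a closed walk $v$. Then $\Pi(v^m)\in\Lambda$, so $p\,h(v^m)\,t=p$ for some $t$. Hence the Cayley walk labelled $v^m$ never leaves $\Gamma$.

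For 2, choose a word $z$ with $s\,h(z)=p$. Then $u'z$ labels a closed walk at $[p]$. Its vector is congruent to $\Pi(uz)\in\Lambda$, so it lies in $\Lambda$. Choose $t$ with $pt=p=s'h(z)t$, and put $g=h(z)\,t\,h(u)$. Then $sg=s$ and $s'g=s$. Since $s'\in Ms$, the equation $sg=s$ also gives $s'g=s'$. Thus $s=s'$. ∎

A *marker* is a formula true at no more than one position. Being before or after a marker is a unary CNT² property. So sentences can be relativized to the prefix before a marker, with an empty prefix treated separately.

*Tracking one component.* Start a Cayley walk at a given $p\in\Gamma$, either at the beginning of the word or just after a marker. We claim that the $\sim_i$-class of the vertex just before position $x$ is definable, correctly up to and including the position at which the walk first leaves $\Gamma$.

For $i=0$ this is trivial. Finitely many $i$-potentials suffice to determine $\sim_{i+1}$ from $\sim_i$. The current value of such a potential is its value at $p$ plus the sum of the preceding increments. By induction, this sum is a linear combination of counts of definable predicates. This proves the claim.

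By Lemma 11(1), the walk leaves $\Gamma$ at the first position whose current class and letter do not form an edge of $\Delta$. So the exit is a marker.

If there is no exit, the endpoint in $\Delta$ is definable. So is $\Pi$ modulo $m$, because for $0\le r<m$ the condition $\#y\,\psi(y)\equiv r\pmod m$ is expressed by
$$\exists x\;\bigl(\#y\,\psi(y)-m\cdot\#y\,(y<x\wedge\psi(y))=r\bigr).$$

*Profiles.* Consider the Cayley walk from $1$ labelled by a word $w$. The *right profile* of $w$ consists of:

- the list $(s_1,a_1),\dots,(s_j,a_j)$ of the sources and letters of the edges at which the walk changes component;
- the endpoint in $\Delta$, and the vector $\Pi$ modulo $m$, of the part of the walk in its last component.

There are finitely many right profiles, and each determines the $\mathcal R$-class of $h(w)$. Left profiles are defined symmetrically and determine its $\mathcal L$-class. By Lemma 11(2), the two profiles together determine $h(w)$.

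We prove that $h^{-1}(s)$ is definable, assuming inductively that $h^{-1}(s')$ is definable whenever $Ms'M\supsetneq MsM$.

Consider the right profile of a word with image $s$. In a finite monoid, a right multiplication that leaves an $\mathcal R$-class strictly decreases the generated two-sided ideal. So the induction hypothesis applies to every $s_i$ in the profile.

To define the set of words with this profile, locate the successive exits by tracking. At the $i$-th exit, check that the letter is $a_i$ and that the preceding prefix has image $s_i$. Then resume tracking from $s_ih(a_i)$. Finally, check that there is no further exit and that the last component has the prescribed data. Each tracking step starts from the correct vertex whenever the earlier checks succeed. Thus this sentence defines exactly the words with the given profile.

Left profiles are handled symmetrically. The language $h^{-1}(s)$ is a finite union of intersections of these definable sets. This completes the induction and the proof of (C). ∎
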